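\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vU}{\mathbf{v}^{\mathrm{Ulrich}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{Ulrich bundles and degree of irrationality of bielliptic surfaces: an elementary approach}
\author{Claude}
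\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Mason's classification of the Mukai vectors of Ulrich bundles on bielliptic surfaces. Moduli spaces and derived categories are replaced by one elementary modification along fibers of the Albanese map. We obtain all the existence statements of that classification, for every polarization. Its non-existence statements turn out to be false in some cases, which we determine, and we prove them in all the others. We also give a short proof that bielliptic surfaces have degree of irrationality at most 3.
\end{abstract}

\section{Introduction}

Building on Nuer's study \cite{nuer} of stable sheaves on a complex bielliptic surface $S$, Mason \cite{mason} proved two theorems. The main one describes the Mukai vectors of Ulrich bundles on $S$, and the other bounds the degree of irrationality of $S$. The purpose of this paper is to treat both questions directly by means of the elliptic fibrations of $S$.

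\subsection*{Ulrich bundles}

A sheaf is \emph{acyclic} if all its cohomology groups vanish. A vector bundle $E$ on $S$ is \emph{Ulrich} for an ample divisor $H$ if $E(-H)$ and $E(-2H)$ are acyclic; see \cite{esw}, \cite{beauville} for the role of this notion in projective geometry. For $H$ very ample, Ulrich bundles of rank 2 on $S$ were constructed by Beauville \cite{beauville}, see also Casnati \cite{casnati}.

With the notation of Section 2, let $H$ have numerical class $aA_0+bB_0$ and set
\[
\vU(r,k) := (r,\ kaA_0+(3r-k)bB_0,\ 2rab), \qquad r\geq 1,\quad r\leq k\leq 2r.
\]
Mason's theorem \cite[Thm. 1.3]{mason} concerns a generic $H$ which is primitive in $\Num(S)$ and has $b\geq\lambda_S$. For $S$ of type $1,2,3,5$, it asserts that all these vectors are Mukai vectors of Ulrich bundles. For $S$ of type $4,6,7$, it asserts that Ulrich bundles exist in each rank $r\geq 2$ but not in rank 1, and that some $\vU(r,k)$ with $r\geq 2$ does not occur. We prove the following sharp form of this result.

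\begin{Thm}\label{main}
Let $S$ be a bielliptic surface and let $H$ be any ample divisor, of numerical class $aA_0+bB_0$.
\begin{itemize}
\item[$1)$] If $S$ is of type $1,2,3,5$, or if $\lambda_S\nmid b$, then every $\vU(r,k)$ is the Mukai vector of an Ulrich bundle.
\item[$2)$] If $S$ is of type $4,6,7$ and $\lambda_S\mid b$, then $\vU(r,k)$ is the Mukai vector of an Ulrich bundle if and only if
\[
r<k<2r, \qquad\text{or}\qquad r\geq 2 \text{ and } \lambda_S\mid r.
\]
There are Ulrich bundles of each rank $r\geq 2$, and none of rank $1$.
\end{itemize}
If $H$ is primitive, then Ulrich bundles have no other Mukai vectors.
\end{Thm}

We have $\lambda_S=2,3,1$ for the types $4,6,7$ respectively. Theorem \ref{main} therefore contains every assertion of \cite[Thm. 1.3]{mason}, with two exceptions, where it shows that the assertion is false as stated.
\begin{itemize}
\item For types 4 and 6, the non-existence statements require $\lambda_S\mid b$ rather than $b\geq\lambda_S$. For instance, a surface of type 6 has Ulrich line bundles for $H\equiv 3A_0+4B_0$. Remark \ref{correction} locates the discrepancy.
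\item For type 7, every $\vU(r,k)$ with $r\geq 2$ does occur. The proof in \cite{mason} exhibits missing vectors only for types 4 and 6.
\end{itemize}

The argument of \cite{mason}, which is the only earlier one we know, rests on Nuer's existence theorems for stable sheaves. It also uses a dimension estimate for a Brill-Noether locus in rank 2, and the irreducibility of a moduli space in rank 3, obtained from relative Fourier-Mukai transforms and virtual Hodge polynomials. We need none of these. Apart from standard sheaf cohomology, our inputs are the classical invariants of $S$ and Atiyah's description of degree zero bundles on an elliptic curve. The main point is Lemma \ref{key}: a suitable extension, which has cohomology, is written as the kernel of a map onto the structure sheaves of some Albanese fibers, and the cohomology disappears when these are moved to non-trivial line bundles of degree zero.

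Several ideas are borrowed. Elementary modifications along elliptic fibers are a classical tool, see \cite{friedman}. The use of self-duality in rank 2 and of general twists by $\Pic^0(S)$ can be found in \cite{beauville}, \cite{casnati}. From \cite{mason} we keep the K\"unneth computation for line bundles, the pushforward from intermediate \'etale covers, and the idea of checking the two Ulrich conditions on different members of an irreducible family. For us the base of that family is just an open subset of a vector bundle. No result of \cite{mason} or \cite{nuer} is assumed.

\subsection*{Degree of irrationality}

Let $\irr(S)$ be the least degree of a dominant rational map $S\dashrightarrow\PP^2$. The next statement is due to Yoshihara \cite{yoshihara} for all types except type 6. Mason \cite[Thm. 1.5]{mason} proved it in general, using stable bundles of rank 2.

\begin{Thm}\label{main2}
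Every bielliptic surface $S$ satisfies $\irr(S)\leq 3$.
\end{Thm}

We observe that for types $1,2,5,6$ this follows from Riemann-Roch on the generic fiber of $S\to\PP^1$. For the other types we use curves of genus 3, an idea which goes back to \cite{ty}, \cite{yoshihara}.

\section{Background material}

\subsection*{Bielliptic surfaces}

A bielliptic surface is an \'etale quotient $\pi:A\times B\to S=(A\times B)/G$, where $A,B$ are elliptic curves and the finite group $G$ acts faithfully on both, by translations on $A$ and with $B/G\cong\PP^1$. The projections induce fibrations
\[
f:S\to C:=A/G, \qquad g:S\to\PP^1 .
\]
The first is the Albanese map, so $\Pic^0(S)=f^*\Pic^0(C)$, and $\pi$ maps each curve $\{z\}\times B$ isomorphically onto a fiber of $f$. By the Bagnera-de Franchis classification \cite[Ch. VI]{surfaces}, $G=G_0\times G_1$, where $G_0$ is cyclic of order $n=\ord(\omega_S)$ and fixes the origin of $B$, while $G_1$ acts on $B$ by translations. We put $\lambda_S=|G_1|$. Table \ref{types} lists the seven types, together with the torsion subgroup of $H^2(S,\ZZ)$, for which see \cite{serrano}, \cite{torsion}. Recall that this subgroup is the group of numerically trivial line bundles modulo $\Pic^0(S)$.

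\begin{table}[ht]
\centering
\caption{The seven types}\label{types}
\begin{tabular}{c|ccccccc}
\hline
Type & 1&2&3&4&5&6&7\\
\hline
$n$ & 2&2&4&4&3&3&6\\
$\lambda_S$ & 1&2&1&2&1&3&1\\
$H^2(S,\ZZ)_{\mathrm{tor}}$ & $(\ZZ/2)^2$ & $\ZZ/2$ & $\ZZ/2$ & $0$ & $\ZZ/3$ & $0$ & $0$\\
\hline
\end{tabular}
\end{table}

We also write $A$ and $B$ for the numerical classes of the fibers of $g$ and $f$. By Serrano \cite[Lemma 1.3, Thm. 1.4]{serrano}, the classes $A_0=A/n$ and $B_0=B/\lambda_S$ form a basis of $\Num(S)$, with $A_0^2=B_0^2=0$ and $A_0\cdot B_0=1$. A line bundle $L\equiv xA_0+yB_0$ with a non-zero section has $x,y\geq 0$. It is ample exactly when $x,y>0$, and then $h^0(S,L)=xy$. The Todd class of $S$ is numerically trivial, so the Mukai vector of a sheaf $V$ is its Chern character and $\chi(V)=\ch_2(V)$.

\subsection*{Generically acyclic sheaves}

\begin{Def}
A coherent sheaf $V$ on a smooth projective variety $X$ is \emph{generically acyclic} if $V\otimes\alpha$ is acyclic for some $\alpha\in\Pic^0(X)$.
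\end{Def}

By semicontinuity, $V\otimes\alpha$ is then acyclic for general $\alpha$. Hence this property is stable under extensions and under twists by $\Pic^0(X)$. It is open in flat families, and for vector bundles it is preserved by the Serre duality $V\mapsto V^*\otimes\omega_X$. For a sheaf $V$ on $S$, the Leray spectral sequence reduces to
\begin{equation}\label{leray}
0\to H^1(C,R^{i-1}f_*V)\to H^i(S,V)\to H^0(C,R^if_*V)\to 0 .
\end{equation}
So if $V$ is generically acyclic, then so are $f_*V$ and $R^1f_*V$.

On an elliptic curve, Atiyah \cite[Thm. 5]{atiyah} showed that an indecomposable bundle of rank $m$ and degree zero has the form $U_m\otimes\xi$. Here $\xi$ is a line bundle of degree zero, and $U_m$ is an iterated extension of trivial line bundles with $h^0(U_m)=1$.

\begin{Lem}\label{curve}
A generically acyclic sheaf $R$ on an elliptic curve is a direct sum of bundles $U_m\otimes\xi$. In particular, $\Hom(\xi,R)\otimes\xi$ is a subbundle of $R$ for each line bundle $\xi$ of degree zero, and if $R\neq 0$ then it is non-zero for some $\xi$.
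\end{Lem}

\begin{proof}
A twist of $R$ has no sections, so $R$ has no torsion. Each indecomposable summand is generically acyclic, hence has degree zero, and Atiyah's theorem applies.
\end{proof}

\section{Cohomology of line bundles on bielliptic surfaces}

In this section we treat the line bundles of self-intersection zero. They account for the two cases of Theorem \ref{main}.

\begin{Lem}\label{lines}
Let $x,y\in\ZZ$.
\begin{itemize}
\item[$1)$] Every line bundle of class $xA_0$ is generically acyclic.
\item[$2)$] A line bundle of class $yB_0$ is acyclic unless it is a pullback from $C$.
\item[$3)$] All line bundles of class $yB_0$ are pullbacks from $C$ if and only if $S$ is of type $4,6,7$ and $\lambda_S\mid y$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $L$ have class $xA_0$ or $yB_0$. Then $\pi^*L$ is numerically a multiple of a fiber of one of the projections of $A\times B$. Intersecting with a fiber of the other projection shows that the multiple is an integer. Numerically trivial line bundles on $A\times B$ belong to $\Pic^0(A)\times\Pic^0(B)$, so $\pi^*L\cong L_A\boxtimes L_B$. Since $L$ is a direct summand of $\pi_*\pi^*L$, the K\"unneth formula shows that $L$ is acyclic as soon as one of $L_A,L_B$ is non-trivial of degree zero.

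In case 1) we have $\deg L_A=0$. As $\Pic^0(C)\to\Pic^0(A)$ is an isogeny, a general twist makes $L_A$ non-trivial. In case 2) we have $\deg L_B=0$. If $L_B$ is trivial, then $L$ is trivial on all fibers of $f$, so it is a pullback.

For 3), the class of a pullback lies in $\ZZ B$, so the condition $\lambda_S\mid y$ is necessary. When it holds, the pullbacks of class $yB_0$ form one coset of $\Pic^0(S)$. This coset is the whole numerical class exactly when $H^2(S,\ZZ)$ has no torsion.
\end{proof}

\begin{Rem}\label{correction}
If $\lambda_S\nmid y$, then every line bundle of class $yB_0$ is acyclic, however large $y$ is. That such a class is not effective was already known, see \cite[Prop. 5.2]{aprodu}. In the proof of \cite[Lemma 3.6]{mason}, the non-vanishing of $H^0$ is established for positive multiples $y$ of $\lambda_S$ and then asserted for all $y\geq\lambda_S$. This explains the first correction in the introduction.
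\end{Rem}

\section{Ulrich bundles on bielliptic surfaces}

Fix an ample divisor $H\equiv aA_0+bB_0$. It is convenient to work with $V=E(-2H)$ in place of $E$.

\begin{Def}
For integers $p,q\geq 0$, a \emph{$(p,q)$-bundle} is a vector bundle $V$ on $S$ such that $V$ and $V(H)$ are generically acyclic and
\[
\ch(V)=(p+q,\ -paA_0-qbB_0,\ 0).
\]
\end{Def}

For such a $V$ and general $\alpha\in\Pic^0(S)$, the bundle $V(2H)\otimes\alpha$ is Ulrich. Multiplying by $e^{2H}$, we see that $\vU(r,k)$ is the Mukai vector of an Ulrich bundle if and only if there is a $(p,q)$-bundle with
\begin{equation}\label{dictionary}
p=2r-k,\qquad q=k-r.
\end{equation}
The pair $(p,q)$ is additive in direct sums. Put $V^\dagger=V^*\otimes\omega_S(-H)$. Then $V^\dagger$ and $V^\dagger(H)$ are the Serre duals of $V(H)$ and $V$, so $V\mapsto V^\dagger$ turns $(p,q)$-bundles into $(q,p)$-bundles.

\begin{Lem}\label{numerics}
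Let $V$ be a vector bundle of rank $r$ such that $V$ and $V(H)$ are generically acyclic. Then:
\begin{itemize}
\item[$1)$] $f_*V=0$;
\item[$2)$] if $c_1(V)\cdot B=0$, then $V$ is a $(0,r)$-bundle;
\item[$3)$] if $r=1$ or $H$ is primitive, then $V$ is a $(p,q)$-bundle for some $p,q\geq 0$.
\end{itemize}
\end{Lem}

\begin{proof}
After a twist, $V$ and $V(H)$ are acyclic. If $f_*V\neq 0$, then by Lemma \ref{curve} it contains some $\beta\in\Pic^0(C)$. Hence $V(H)$ contains the ample line bundle $(f^*\beta)(H)$, which has non-zero sections. This is absurd, and 1) follows.

Write $c_1(V)=-xA_0-yB_0$. The equations $\chi(V)=\chi(V(H))=0$ read
\[
\ch_2(V)=0,\qquad xb+ya=rab.
\]
If $x=0$ then $y=rb$, which is 2). If $r=1$ then $xy=\ch_2(V)=0$, so $(x,y)$ is $(a,0)$ or $(0,b)$. In any rank, 1) shows that $V$ has no sections on a general fiber of $f$, so $x\geq 0$ by Riemann-Roch. The same applies to $V^\dagger$ and gives $x\leq ra$. If $\gcd(a,b)=1$, it follows that $x=pa$ and $y=(r-p)b$ for an integer $0\leq p\leq r$.
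\end{proof}

The next lemma is our substitute for the theory of moduli spaces.

\begin{Lem}\label{key}
Let $V$ be a generically acyclic vector bundle on $S$ with $f_*V=0$ and $c_1(V)\cdot B<0$, and let $d\geq 1$. Then there is a family of vector bundles $(V_t)_{t\in T}$ over an irreducible variety $T$ such that:
\begin{itemize}
\item[$1)$] the general member is generically acyclic;
\item[$2)$] one member is an extension $0\to V\to V_{t_0}\to N\to 0$, where $N$ is a line bundle of class $-dB$.
\end{itemize}
\end{Lem}

\begin{proof}
The sheaf $R=R^1f_*V$ is generically acyclic and has rank $-c_1(V)\cdot B>0$. By Lemma \ref{curve}, it is locally free and receives a non-zero map $s:\beta\to R$ from some $\beta\in\Pic^0(C)$. Since $f_*V=0$, the sequence \eqref{leray} identifies $\Hom(\beta,R)$ with $\Ext^1(f^*\beta,V)$. Thus $s$ defines an extension
\[
0\to V\to W\xrightarrow{\ \varepsilon\ } f^*\beta\to 0,
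\]
whose restriction to a fiber $F=f^{-1}(c)$ has class $s(c)\in H^1(F,V|_F)$. The bundle $W$ is generically acyclic, by Lemma \ref{lines}(1) with $x=0$.

For general $c$ we have $H^0(F,V|_F)=0$ and $s(c)\neq 0$. The connecting map $H^0(F,\cO_F)\to H^1(F,V|_F)$ is then injective, so $H^0(F,W|_F)=0$. Choose $d$ distinct fibers $F_1,\dots,F_d$ with this property. By Serre duality on $F_i$ and semicontinuity,
\[
\Ext^1_{F_i}(W|_{F_i},\xi)\cong H^0(F_i,W|_{F_i}\otimes\xi^{-1})^*=0
\]
for all $\xi$ in an open neighborhood of $\cO_{F_i}$ in $\Pic^0(F_i)$. By cohomology and base change, the spaces $\Hom(W|_{F_i},\xi)$ form a vector bundle over this neighborhood. The surjective maps form an open subset $T_i$ of its total space, and $T_i$ contains $\varepsilon|_{F_i}:W|_{F_i}\to\cO_{F_i}$. Hence $T_i$ is irreducible and dominates $\Pic^0(F_i)$.

A point $t$ of $T=T_1\times\dots\times T_d$ is a collection of surjections $W|_{F_i}\to\xi_i$. Define $V_t$ by
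\[
0\to V_t\to W\to\bigoplus_{i=1}^d\xi_i\to 0 .
\]
These kernels form a flat family because the quotients do. They are locally free because each $\xi_i$ has projective dimension one on $S$.

For general $t$ all the $\xi_i$ are non-trivial, hence acyclic, and they are unchanged by twists from $\Pic^0(S)$. So $V_t\otimes\alpha$ and $W\otimes\alpha$ have the same cohomology for all $\alpha\in\Pic^0(S)$, which proves 1). For $t_0=(\varepsilon|_{F_i})_i$, the bundle $V_{t_0}$ is the preimage under $\varepsilon$ of $N=(f^*\beta)(-F_1-\dots-F_d)$, which proves 2).
\end{proof}

\begin{Prop}\label{interior}
Let $S$ be of type $4,6,7$ and assume $\lambda_S\mid b$. Then $(p,q)$-bundles exist for all $p,q\geq 1$.
\end{Prop}

\begin{proof}
We use Lemma \ref{key} with $d=b/\lambda_S$, so that $N\equiv -bB_0$ and $\ch(V_t)=\ch(V)+(1,-bB_0,0)$.

First let $V$ be a line bundle of class $-aA_0$. It has negative degree on the fibers of $f$ and is generically acyclic by Lemma \ref{lines}(1). We obtain a generically acyclic bundle $V_t$ of rank 2 with $c_1(V_t)=-H$. In rank 2 we have $V_t^*\cong V_t\otimes(\det V_t)^{-1}$, so $V_t^\dagger$ is the twist of $V_t$ by a numerically trivial line bundle. This line bundle lies in $\Pic^0(S)$, as $H^2(S,\ZZ)$ has no torsion. Hence $V_t^\dagger$ is generically acyclic, and so is its Serre dual $V_t(H)$. Thus $V_t$ is a $(1,1)$-bundle.

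Next let $V$ be a $(1,q)$-bundle. Then $c_1(V)\cdot B=-a\lambda_S<0$, and $f_*V=0$ by Lemma \ref{numerics}, so Lemma \ref{key} applies again. In the sequence
\[
0\to V(H)\to V_{t_0}(H)\to N(H)\to 0
\]
both ends are generically acyclic, since $N(H)\equiv aA_0$. So $V_t(H)$ is generically acyclic for $t=t_0$, and therefore for general $t$. As $T$ is irreducible, the general $V_t$ is a $(1,q+1)$-bundle.

By induction we get $(1,q)$-bundles for all $q\geq 1$, and by duality $(p,1)$-bundles for all $p\geq 1$. For $p,q\geq 2$ we take a direct sum, using $(p,q)=(p-1,1)+(1,q-1)$.
\end{proof}

It remains to consider the pairs $(0,r)$. For this we need to describe the bundles on $A\times B$ that are acyclic in the direction of $B$.

\begin{Lem}\label{split}
Let $M$ be a vector bundle on $A\times B$ whose restriction $M_z$ to $\{z\}\times B$ is acyclic for all $z\in A$. Then $M=\bigoplus_\xi M_\xi$, where $\xi$ runs over finitely many non-trivial elements of $\Pic^0(B)$ and $M_\xi$ is an iterated extension of bundles of the form $K\boxtimes\xi$. There are no non-zero maps between two such iterated extensions with different $\xi$.
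\end{Lem}

\begin{proof}
Assume $M\neq 0$. The set of pairs $(z,\xi)$ with $\Hom(\xi,M_z)\neq 0$ is closed in $A\times\Pic^0(B)$, and it surjects onto $A$ by Lemma \ref{curve}. Its image in $\Pic^0(B)$ is closed and misses $\cO_B$, so it is finite. Therefore the set contains $A\times\{\xi\}$ for some non-trivial $\xi$, and $K=\mathrm{pr}_{A*}(M\otimes\mathrm{pr}_B^*\xi^{-1})$ is a non-zero vector bundle.

Since $A$ is a smooth curve, the fiber of $K$ at any $z$ injects into $\Hom(\xi,M_z)$. By Lemma \ref{curve}, $K\boxtimes\xi$ is then a subbundle of $M$. The quotient is again acyclic on each $\{z\}\times B$, so by induction $M$ is an iterated extension of bundles of this form. Finally, the K\"unneth formula gives $\Ext^\bullet(K\boxtimes\xi,K'\boxtimes\xi')=0$ for $\xi\neq\xi'$. This yields both the splitting and the last assertion.
\end{proof}

\begin{Prop}\label{boundary}
Let $S$ be of type $4,6,7$ and assume $\lambda_S\mid b$. If a $(0,r)$-bundle exists, with $r\geq 1$, then $r\geq 2$ and $\lambda_S\mid r$.
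\end{Prop}

\begin{proof}
By Lemma \ref{lines}(3), every line bundle of class $-bB_0$ is the pullback of a line bundle of negative degree on $C$. It has $H^1\neq 0$ by \eqref{leray}, so $r\geq 2$. This settles type 7. For types 4 and 6, the number $\lambda_S$ is prime and $|G|$ is a power of it.

Let $V$ be a $(0,r)$-bundle. It has degree zero on the fibers of $f$, and $f_*V=0$ by Lemma \ref{numerics}. So the generically acyclic sheaf $R^1f_*V$ has rank zero, and therefore vanishes. By base change and Riemann-Roch, $V$ is acyclic on every fiber of $f$. Lemma \ref{split} gives $\pi^*V=\bigoplus_\xi M_\xi$, and shows that $G$ permutes the summands according to its action on $\Pic^0(B)$. The rank $r_\xi$ of $M_\xi$ is thus constant on orbits. An orbit with more than one element has cardinality divisible by $\lambda_S$, so it suffices to prove that $\lambda_S\mid r_\xi$ when $\xi$ is fixed by $G$.

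In that case $M_\xi$ descends to a direct summand $V_\xi$ of $V$, which is a $(0,r_\xi)$-bundle by Lemma \ref{numerics}(2). Its determinant has class $-r_\xi bB_0$, so it is a pullback from $C$ by Lemma \ref{lines}(3). Restricting to a fiber, we find that $\xi^{r_\xi}$ is trivial. Moreover $\xi^{|G|}\cong\bigotimes_{\gamma\in G}\gamma^*\xi$ is trivial, being the pullback of the norm of $\xi$, a line bundle of degree zero on $B/G\cong\PP^1$. Since $\xi$ is non-trivial, its order is a positive power of $\lambda_S$. This order divides $r_\xi$, so $\lambda_S\mid r_\xi$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{main}]
We use the dictionary \eqref{dictionary}. In case 1), Lemma \ref{lines} provides an acyclic line bundle $L$ of class $-bB_0$, and shows that $L(H)\equiv aA_0$ is generically acyclic. So $L$ is a $(0,1)$-bundle, and $(L^\dagger)^{\oplus p}\oplus L^{\oplus q}$ is a $(p,q)$-bundle.

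In case 2), Proposition \ref{interior} realizes all vectors with $r<k<2r$, and hence all ranks $r\geq 2$. By duality, the cases $k=r$ and $k=2r$ both amount to the existence of a $(0,r)$-bundle. Proposition \ref{boundary} shows that the stated condition on $r$ is necessary. Together with Lemma \ref{numerics}(3), it also excludes Ulrich line bundles.

For sufficiency, direct sums reduce us to constructing a $(0,m)$-bundle with $m=2$ for type 4, with $m=3$ for type 6, and with $m=2,3$ for type 7. In each case there is a subgroup $G'\subset G$ of index $m$ such that $S'=(A\times B)/G'$ is of type 1, 3 or 5. Namely, take $G_0$ for types 4 and 6, and the subgroups of order 3 and 2 for type 7. Let $\rho:S'\to S$ be the \'etale covering. By case 1), $S'$ has a line bundle $L$, of degree zero on its Albanese fibers, such that $L$ and $L(\rho^*H)$ are acyclic. Then $V=\rho_*L$ is a vector bundle of rank $m$ with $c_1(V)\cdot B=0$, and $V$ and $V(H)$ are acyclic by the projection formula. By Lemma \ref{numerics}(2), it is a $(0,m)$-bundle.

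The last assertion of the theorem is Lemma \ref{numerics}(3).
\end{proof}

\section{Degree of irrationality of bielliptic surfaces}

Suppose that $\CC(S)$ is the function field of a smooth, projective, geometrically connected curve $X$ over $\CC(t)$, and that $X$ has a divisor $D$ with $\deg D\leq 3$ and $h^0(X,D)\geq 2$. The ratio $u$ of two independent sections satisfies $[\CC(S):\CC(t,u)]\leq 3$, so that $\irr(S)\leq 3$. We only have to find $X$ and $D$.

\begin{proof}[Proof of Thm. \ref{main2}]
If $n\leq 3$, let $X$ be the generic fiber of $g$, which has genus one. Let $D$ be the restriction of a divisor of class $B_0$. Then $\deg D=B_0\cdot A=n$, and $h^0(X,D)=n\geq 2$.

Now let $n\geq 4$ and take $L\equiv 2A_0+B_0$, so that $|L|$ is a pencil. Its moving part $M\equiv xA_0+yB_0$ satisfies $h^0(S,M)=2$, $0\leq x\leq 2$ and $0\leq y\leq 1$. If $y=0$, then the member of $|M|$ through a general point contains a general fiber of $g$, which is impossible since $x<n$. If $(x,y)=(0,1)$, then Lemma \ref{lines}(2) gives $h^0(S,M)\leq 1$. So $M$ is ample and $xy=2$, that is, $M\equiv L$. Thus $|L|$ has no fixed component.

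Resolve the base points of $|L|$ and let $X$ be the generic fiber of the resulting morphism to $\PP^1$. The connected components of a general fiber are numerically equivalent to each other and $L$ is primitive, so $X$ is geometrically connected. Since $L^2=4$, there is a base point, and the general member of $|L|$ has multiplicity $m\in\{1,2\}$ there. The total transform of the exceptional curve over this point cuts out a divisor $\Delta$ of degree $m$ on $X$. The members of $|L|$ have arithmetic genus 3, so $X$ has genus at most 3, and at most 2 if $m=2$.

We take $D=K_X-\Delta$ if $X$ has genus 3, $D=K_X$ if it has genus 2, and $D=\frac{2}{m}\Delta$ otherwise. In each case $\deg D\leq 3$, and $h^0(X,D)\geq 2$ by Riemann-Roch.
\end{proof}

\end{document}
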